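\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\drms}{d_{\rm rms}}

\title{Coulomb confinement and the horizon condition\\ in the Hamiltonian approach to Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Coulomb gauge the horizon condition is usually imposed, and a confining potential is then obtained from truncated equations. I prove an implication in the opposite direction, without truncation, for any homogeneous state supported in the Gribov region. A finite, linearly rising Coulomb potential forces the root-mean-square ghost form factor to diverge in the infrared with an exponent $\beta\geq 1/2$. More generally, $V(k)\sim k^{-\delta}$ requires $2+2\beta\leq\delta\leq 7/2+\beta$. For a class of variational wave functionals the bound $\beta\geq1/2$ is also proved for the mean form factor at the lowest momentum of a box. Finally, I analyse the rainbow-ladder equations without a power-law ansatz for the form factors. The critical solutions with $\beta\simeq0.8$ and $\beta=1$ cannot be sums of rainbow diagrams, and the ladder sum is never linearly confining for a gluon exponent $-1<\alpha<2$.
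\end{abstract}

\section{Introduction}

In Coulomb gauge the ghost propagator and the static colour potential are both built from the inverse Faddeev-Popov operator. The Gribov-Zwanziger scenario connects them through the horizon condition $d^{-1}(0)=0$ on the ghost form factor, which can be read as the vanishing of the dielectric constant of the vacuum \cite{Rei08}. The variational calculations \cite{FeuRei04,SchLedRei06,EppReiSch07} reviewed in Ref.~\cite{source} impose this condition and use a bare ghost-gluon vertex. They give $d(k)\sim k^{-\beta}$ with $\beta\simeq0.796$ or $\beta=1$. The second solution yields a linear potential if the Coulomb form factor is taken to be infrared finite.

Further work has shown how much depends on these approximations. With power-law ans\"atze, the equation for the Coulomb form factor is incompatible with both solutions \cite{Epp+07}. Hamiltonian flows give a nearly linear potential, but scaling of the ghost enters as a normalisation condition \cite{Led+11}. Lattice calculations find $\beta$ close to $1/2$ \cite{LanMoy04,BurQuaRei12,Bur+16}.

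Few statements are independent of a truncation. Confinement requires a confining Coulomb potential \cite{Zwa03}, which in turn imposes a condition on the low-lying Faddeev-Popov modes \cite{GOZ05}. The ghost propagator can be bounded in terms of the lowest such mode \cite{CucMen08}. Closest to the present work is the inequality $k^2V(k)\geq d(k)^2$, obtained for $k\to0$ by Cooper and Zwanziger \cite{CooZwa15}. It shows that a strong enhancement of the ghost is \emph{sufficient} for Coulomb confinement. To my knowledge no converse has been given. Here I show that an enhancement is \emph{necessary}, and give a lower bound on its strength.

The paper is organised as follows. Sect.~2 fixes the setting. In Sect.~3 I state the results, compare them with lattice and continuum calculations, and list their limitations. The exact bounds are derived in Sects.~4 and 5. Sect.~6 treats the rainbow-ladder equations.

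\section{Ghost form factor and Coulomb potential in the Hamiltonian approach}

We consider $SU(N)$ Yang-Mills theory in a periodic box of side $L$, keep the ghost modes with $0<|p|\leq\Lambda$, and put $n_c=N^2-1$. The Faddeev-Popov operator $M=-\hat D\partial$ is then a real symmetric matrix which is affine in the transversal field $A$. The Gribov region is the convex set where $M>0$. Expectation values are taken with the weight $J[A]\,|\psi[A]|^2$, where $J=\det M$.

Unless stated otherwise, we use only that $\langle\,\cdot\,\rangle$ is a probability measure on the Gribov region which is invariant under translations and global colour rotations. The wave functional and the selection of Gribov copies are otherwise arbitrary.

Define the positive matrix\footnote{For a recent study of this normalised operator in fixed background fields see Ref.~\cite{Ted26}.}
\be
X=(-\partial^2)^{1/2}\,M^{-1}\,(-\partial^2)^{1/2}.
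\ee
The ghost form factor and the Coulomb potential $V=\langle M^{-1}(-\partial^2)M^{-1}\rangle$ are given by its first two moments, which are diagonal in momentum and colour:
\be
\langle X\rangle=d(p),\qquad \langle X^2\rangle=p^2V(p)\equiv v(p)\equiv d(p)^2f(p).
\ee
The last equality defines the Coulomb form factor $f$.

Let $\tau(B)=\langle\Tr B\rangle/(n_cL^3)$ and let $P_k$ project on the modes with $|p|\leq k$. Their density $\nu(k)=\tau(P_k)$ tends to $k^3/6\pi^2$ as $L\to\infty$. We introduce the infrared averages
\be
\label{aver}
\bar d(k)=\frac{\tau(P_kX)}{\nu(k)},\qquad
\drms(k)^2=\frac{\tau(P_kXP_kX)}{\nu(k)},\qquad
\bar v(k)=\frac{\tau(P_kX^2)}{\nu(k)} .
\ee
Thus $\bar d$ and $\bar v$ are the averages of $d(p)$ and $v(p)$ over $|p|\leq k$. The quantities $\bar d$ and $\drms$ are the mean and the root-mean-square eigenvalue of the same matrix $P_kXP_k$, the ghost form factor of the soft modes in a given background. The numerator of $\drms^2$ is a ghost loop. If it is factorised into two averaged propagators, as in the variational approach, $\drms^2$ becomes the average of $d(p)^2$.

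In coordinate space we use the potential averaged over directions,
\be
\label{Ur}
U(r)=\frac1{L^3}\sum_pV(p)\Big(1-\frac{\sin pr}{pr}\Big),
\ee
so that $V(p)=8\pi\sigma/p^4$ corresponds to $U(r)=\sigma r$. Finally, let
\be
\label{Et}
E(t)=\tau\big(X^2\,\theta(X-t)\big),\qquad E(0)=\frac1{L^3}\sum_pp^2V(p)=\nabla^2U(0).
\ee
We call the Coulomb potential \emph{finite} if $E(0)$ stays bounded as $L\to\infty$ at fixed $\Lambda$. A $1/p^4$ singularity is compatible with this. On a lattice, $E(0)$ is six times the potential at one lattice spacing, in lattice units.

In the rainbow-ladder approximation, with the gluon propagator $1/(2\omega)$, the form factors depend only on $|p|$ and obey \cite{FeuRei04,Epp+07}
\be
\label{DSE}
\frac1d=1-Sd,\qquad f=1+S(d^2f).
\ee
Here $(S\phi)(p)=\int_0^\Lambda S(p,q)\phi(q)\,d\mu(q)$ with $d\mu(q)=q^2dq/2\pi^2$, and
\be
\label{kernel}
S(p,q)=\frac{g^2N}4\int_{-1}^1dc\;\frac{1-c^2}{l^2\,\omega(l)},\qquad l^2=p^2+q^2-2pqc .
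\ee
The same equations occur, with a different equation for $\omega$, in Ref.~\cite{CooZwa18}. The \emph{rainbow sum} is the expansion of $d$ in powers of $S$. The \emph{ladder sum} is $f=\sum_{n\geq0}(Sd^2)^n1$.

\section{Results}

Below, $c$ and $C$ denote positive constants, and $x\asymp y$ means $cy\leq x\leq Cy$ at small momenta.

\medskip
\noindent\textbf{Result A (any state).} \emph{In any volume, for all $k$ and all $t\geq0$,}
\be
\label{main}
\bar d(k)^2\;\leq\;\drms(k)^2\;\leq\;\bar v(k)\;\leq\;\drms(k)\left(t+\sqrt{\frac{E(t)}{\nu(k)}}\right).
\ee
\emph{Suppose that the Coulomb potential is finite and that, in the infinite-volume limit, $\limsup_{r\to\infty}U(r)/r\geq\sigma>0$. Then for every $t\geq0$}
\be
\label{horizon}
\limsup_{k\to0}\;k\,\drms(k)^2\;\geq\;\frac{96\,\sigma^2}{E(t)} .
\ee
\emph{If the potential is finite, $V(k)\asymp k^{-\delta}$ and $\drms(k)\asymp k^{-\beta}$, then}
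\be
\label{window}
2+2\beta\;\leq\;\delta\;\leq\;\frac72+\beta .
\ee
\emph{In particular, $\delta=4$ requires $1/2\leq\beta\leq1$.}

\medskip
The first two inequalities in (\ref{main}) give an averaged form of the bound of Ref.~\cite{CooZwa15}. The new statement is the last inequality. Its consequence (\ref{horizon}) assumes no power law: Coulomb confinement implies the horizon condition in mean square. Since $t$ is arbitrary, the constant depends only on the spectrum arbitrarily close to the horizon. If $E(t)\to0$ for $t\to\infty$ in the infinite-volume limit, then $k\,\drms^2$ is even unbounded. We will see that positivity alone cannot narrow the range (\ref{window}).

The next result concerns the mean form factor. Let $\phi$ be a normalised real plane wave with momentum $\pm p$ and fixed colour. Put $d_A=(\phi,X\phi)$ and $v_A=(\phi,X^2\phi)$, so that $\langle d_A\rangle=d(p)$ and $\langle v_A\rangle=v(p)$.

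\medskip
\noindent\textbf{Result B (mean form factor).} \emph{In any state with $E(0)<\infty$,}
\be
\label{mean}
d(p)\;\geq\;\frac{p^2V(p)}{\sqrt{K\,n_cL^3E(0)}},\qquad
K=\min\left\{\frac{\langle d_A^2\rangle}{\langle d_A\rangle^2},\ \frac{\langle v_A^2\rangle}{\langle v_A\rangle^2}\right\}.
\ee
\emph{Suppose the measure is proportional to $J^me^{-W}$ on an open convex subset of the Gribov region, with $m>1$, $W$ convex and $e^{-W}$ integrable. Then $K\leq K_m$, where $K_m$ depends only on $m$. If such a state has $p^4V(p)\geq8\pi\sigma$ at $|p|=2\pi/L$, then at this momentum}
\be
\label{meanL}
d(p)\;\geq\;\frac{2\sigma}{\pi}\sqrt{\frac{L}{K_m\,n_c\,E(0)}} .
\ee

\medskip
For a finite potential, (\ref{meanL}) is the ordinary horizon condition in finite-size form, with an exponent of at least $1/2$. It applies, with all diagrams included and for any positive kernel $\omega$, to the wave functionals \cite{ReiFeu05}
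\be
\label{ansatz}
\psi[A]=J[A]^{-a}\exp\Big[-\frac12\int A\omega A\Big]
\ee
with $a<0$, since $m=1-2a$. This restriction is natural on the Gribov region. Where a single eigenvalue of $M$ crosses zero, $J$ has a simple zero and $X^2$ a double pole, so $m>1$ is the condition for the Coulomb kernel to be integrable there. The choice $a=1/2$ of Ref.~\cite{source} does not satisfy it. The one-loop Dyson-Schwinger equations, however, do not depend on $a$ \cite{ReiFeu05}.

For the truncated equations we assume that $\omega$ is positive and twice continuously differentiable on $(0,2\Lambda]$, with
\be
\label{omega}
\lim_{l\to0}l^{\alpha}\omega(l)=\omega_0\in(0,\infty),\qquad |l\omega'|+|l^2\omega''|\leq C\omega,\qquad -1<\alpha<2 .
\ee
This includes a massive gluon ($\alpha=0$) and Gribov's formula ($\alpha=1$). No gap equation is used, and no asymptotic form is assumed for $d$ or $f$. For $0<b<3/2$ define
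\be
\label{Q}
Q(b)=\frac b2\;\frac{\Gamma(1+\frac b2)\,\Gamma(\frac52+\frac b2)}{\Gamma(1-\frac b2)\,\Gamma(\frac32-\frac b2)}\;\frac{\Gamma(\frac34-\frac b2)^2}{\Gamma(\frac74+\frac b2)^2} .
\ee
We will show that $Q$ increases from $0$ to $\infty$. Since $Q(1/2)=21\pi/64>1$, the equation $Q(b_*)=1$ has a unique root, and $b_*<1/2$. Put $\alpha_*=2b_*-1<0$. Linearising at $b=1/2$ gives $b_*\approx0.49$, but only $b_*<1/2$ will be needed.

\medskip
\noindent\textbf{Result C (rainbow-ladder equations).} \emph{Assume (\ref{omega}), and let $d$ be a positive solution of the first equation (\ref{DSE}), finite for $0<p\leq\Lambda$.}
\begin{itemize}
\item[i)] \emph{Suppose that $d$ is the rainbow sum, or that the equation for $f$ has a finite positive solution. Then $d^{-1}(0)=\lim_{p\to0}1/d(p)$ exists, and it can vanish only if $\alpha\leq\alpha_*$.}
\item[ii)] \emph{Suppose that the ladder sum $f$ converges for $0<p\leq\Lambda$. If $\alpha>\alpha_*$, then $V(p)\asymp p^{-2}$. For any $\alpha$, a bound $V(p)\geq cp^{-\delta}$ at small $p$ requires $\delta\leq4+\alpha/2$. In all cases, therefore, $\delta\leq7/2+b_*<4$.}
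\end{itemize}

Let us compare these statements with earlier calculations. The variational solution $\beta=1$ lies at the upper end of the range allowed for a linear potential. The lattice exponents, $\beta=0.49(1)$ in Ref.~\cite{LanMoy04} and $\beta=0.55(1)$ in Ref.~\cite{BurQuaRei12}, lie at the lower end. The second value is regarded by its authors as a lower bound. Provided $\drms\asymp\bar d$, the observed enhancement is thus close to the weakest one compatible with a linear potential. The flow equations give $(\beta,\delta)=(0.64,3.85)$ and $(0.80,4.25)$ \cite{Led+11}. Both pairs obey (\ref{window}), and the second is within $0.05$ of the new bound.

For pure power laws, the obstruction in Result C~i) was found by Epple, Reinhardt, Schleifenbaum and Szczepaniak \cite{Epp+07}, who obtained $\beta<1/2$ from a numerical solution of the exponent equation. Result C goes further in three respects. First, it also excludes logarithmic, oscillating or otherwise irregular form factors. Second, dropping the equation for $f$ does not avoid the obstruction: a solution with the horizon condition and $\alpha\simeq0.6$ or $\alpha=1$ is not the sum of the rainbow diagrams built from its own gluon propagator. Third, Ref.~\cite{Epp+07} left one linearly confining power-law solution of the equations for $d$ and $f$, at $\beta\simeq0.4905$. It has $\alpha<0$, so by ii) it is not the infrared limit of a ladder sum.

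The results have the following limitations:
\begin{enumerate}
\item Confinement is a hypothesis in A and B, and the ultraviolet cut-off is kept fixed.
\item In infinite volume the bound is on $\drms$. It carries over to $\bar d$ if $\drms/\bar d$ is bounded. Fluctuations are controlled here only in the setting of Result B, not for the true vacuum. The ratio $K$ can be measured on the lattice, where (\ref{main}) and (\ref{mean}) hold with lattice momenta.
\item A and B do not constrain the gluon exponent. They do not explain why the lattice data violate the sum rule $\alpha=2\beta-1$ \cite{Bur+16}.
\item Result C is specific to the bare vertex. It does not cover dressed vertices or the flow equations.
\end{enumerate}

\section{Horizon condition from Coulomb confinement}

We first prove (\ref{main}) and write $P=P_k$. The Cauchy-Schwarz inequality gives $\tau(PX)^2\leq\tau(P)\,\tau(PXPX)$, and $XPX\leq X^2$ gives $\tau(PXPX)\leq\tau(PX^2)$. These are the first two inequalities.

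For the third, put $Y=X\,\theta(X-t)$. Then $0\leq Y\leq X$ and $X^2\leq tX+Y^2$. Since $Y\geq0$ it has a square root, and the Cauchy-Schwarz inequality for the scalar product $\tau(B^TB')$ yields
\be
\label{key}
\tau(PY^2)=\tau\big(Y^{1/2}PY^{1/2}\cdot Y\big)\leq\tau(PYPY)^{1/2}\,\tau(Y^2)^{1/2}.
\ee
From $0\leq PYP\leq PXP$ we have $\tau(PYPY)\leq\tau(PXPX)=\nu\,\drms^2$. Hence
\be
\nu\bar v\;\leq\;t\,\nu\bar d+\drms\sqrt{\nu E(t)},
\ee
and $\bar d\leq\drms$ completes the proof of (\ref{main}).

The restriction to the Gribov region is essential here. The potential contains matrix elements of $X$ between a soft and a hard mode, which $\drms$ does not contain. For a positive matrix they can be large only if the soft or the hard diagonal block is large. The hard block is limited by the Coulomb energy at short distances.

We now take the infinite-volume limit. The functions $\nu\bar d$, $\nu\,\drms^2$ and $F\equiv\nu\bar v$ increase with $k$, and they are uniformly bounded if the potential is finite. By Helly's selection theorem they converge pointwise along a sequence $L\to\infty$. We take any such sequence and let $E(t)$ denote the upper limit along it. Eq.~(\ref{Ur}) becomes
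\be
U(r)=r^2\int_{[0,\Lambda]}\eta(kr)\,dF(k),\qquad \eta(x)=\frac{x-\sin x}{x^3},\qquad\int_0^\infty\eta(x)\,dx=\frac\pi4 .
\ee
The function $\eta$ decreases for $x>0$. Indeed,
\be
x^4\eta'(x)=-(2+\cos x)\Big[x-\frac{3\sin x}{2+\cos x}\Big],
\ee
and the bracket vanishes at $x=0$ and has the derivative $(1-\cos x)^2/(2+\cos x)^2\geq0$.

Suppose that $F(k)\leq F_0k$ for $0<k\leq k_0$. We integrate by parts on $[0,k_0]$ and use $r^2\eta(kr)\leq2/k_0^2$ for $k>k_0$. This gives
\be
U(r)\leq\frac\pi4F_0\,r+\frac{2E(0)}{k_0^2}.
\ee
The confinement hypothesis therefore implies $\limsup_{k\to0}F(k)/k\geq4\sigma/\pi$. On the other hand, (\ref{main}) with $\nu=k^3/6\pi^2$ reads
\be
k\,\drms(k)^2\;\geq\;\frac{6\pi^2\,\big(F(k)/k\big)^2}{\big(t\sqrt{\nu}+\sqrt{E(t)}\big)^2}.
\ee
Letting $k\to0$ proves (\ref{horizon}). For power laws we have $\bar v\asymp k^{2-\delta}$, and (\ref{main}) with $t=0$ becomes $ck^{-2\beta}\leq k^{2-\delta}\leq Ck^{-\beta-3/2}$. This proves (\ref{window}).\footnote{With $f\sim k^{-\gamma}$ the upper bound reads $\beta+\gamma\leq3/2$. If $1/(\beta+\gamma)$ is viewed as the correlation length exponent at the horizon, this has the form of the Harris bound for disordered systems in three dimensions \cite{Harris}. The analogy suggested the inequality but is not used in the proof.}

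To see that positivity allows the whole range, choose $\beta\geq0$ and $2+2\beta\leq\delta<7/2+\beta$. Fix $k_0$ and a momentum $q_0$ with $2k_0<|q_0|<\Lambda-k_0$. Multiplication by $\sqrt2\cos(q_0\cdot x+\vartheta)$ maps the modes $|p|\leq k_0$ isometrically onto a subspace orthogonal to them. On the sum of these two subspaces put
\be
X=\begin{pmatrix}p^{-\beta}&p^{1-\delta/2}\\ p^{1-\delta/2}&1+p^{2-\delta+\beta}\end{pmatrix},
\ee
and put $X=1$ on its complement. This matrix is positive, and a uniformly distributed phase $\vartheta$ makes the ensemble translation invariant. It has $\bar d\asymp\drms\asymp k^{-\beta}$ and $V\asymp k^{-\delta}$. Moreover $E(0)$ is bounded, because $2(2-\delta+\beta)>-3$. I do not claim that this $X$ arises from a gauge field. The example shows that a stronger bound on the exponents needs dynamical input.

\section{Fluctuations of the ghost form factor}

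Let $R=\Tr X^2$, so that $\langle R\rangle=n_cL^3E(0)$. Since $X>0$, we have $X^2\leq\|X\|X\leq R^{1/2}X$. Hence in every configuration
\be
v_A\leq d_A\,R^{1/2}.
\ee
Averaging with the Cauchy-Schwarz inequality gives $\langle v_A\rangle\leq\langle d_A^2\rangle^{1/2}\langle R\rangle^{1/2}$. Alternatively, H\"older's inequality applied to $v_A\leq v_A^{1/2}d_A^{1/2}R^{1/4}$ gives $\langle v_A\rangle\leq\langle v_A^2\rangle^{1/4}\langle d_A\rangle^{1/2}\langle R\rangle^{1/4}$. These are the two cases of (\ref{mean}).

It remains to bound $K$ for the weight $J^me^{-W}$. The matrix $B=X^{-1}$ is affine in $A$. The dielectric function of a single configuration,
\be
\epsilon[A]\equiv\frac1{d_A}=\min\big\{(y,By):\ (\phi,y)=1\big\},
\ee
is therefore a minimum of affine functions, and so it is concave. Let $B_\perp$ be the compression of $B$ to the orthogonal complement of $\phi$. By Cramer's rule $\det B=\epsilon\,\det B_\perp$, and $J$ is a constant multiple of $\det B$. The measure is thus proportional to $\epsilon^m\,d\rho$, where
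\be
d\rho\propto(\det B_\perp)^m\,e^{-W}\,DA .
\ee
The density of $\rho$ is log-concave, because $\ln\det$ is concave on positive matrices. It is integrable, because an integrable log-concave function such as $e^{-W}$ has all polynomial moments. We normalise $\rho$ to one.

The next step is the standard comparison of moments of a concave function under a log-concave measure, in the spirit of Borell \cite{Bor73}. By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave. Since the set $\{(A,s):\epsilon[A]\geq s\}$ is convex, the function $G(s)=\rho(\epsilon\geq s)$ is log-concave. It is left-continuous and $G(0)=1$. Let $s_0=\sup\{s:G(s)\geq1/e\}$, which is positive and finite. Concavity of $\ln G$ gives
\be
G(s)\geq e^{-s/s_0}\quad(0\leq s\leq s_0),\qquad G(s)\leq e^{-s/s_0}\quad(s>s_0).
\ee
Thus $\epsilon/s_0$ lies stochastically between $\min(x,1)$ and $\max(x,1)$, where $x$ has the density $e^{-x}$. For every real $n>-1$ the moments $Z_n=\int\epsilon^n d\rho$ consequently obey
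\be
z_n^-\equiv\int_0^\infty\min(x^n,1)\,e^{-x}dx\;\leq\;\frac{Z_n}{s_0^n}\;\leq\;\int_0^\infty\max(x^n,1)\,e^{-x}dx\equiv z_n^+ ,
\ee
with $0<z_n^\pm<\infty$. For $m>1$ we may use this with $n=m-2$, $m-1$ and $m$:
\be
\frac{\langle d_A^2\rangle}{\langle d_A\rangle^2}=\frac{Z_{m-2}\,Z_m}{Z_{m-1}^2}\;\leq\;\frac{z^+_{m-2}\,z^+_m}{(z^-_{m-1})^2}\equiv K_m .
\ee
The scale $s_0$ has cancelled, and with it all dependence on the volume, the cut-off, the coupling and $W$. Inserting $p^2V(p)\geq2\sigma L^2/\pi$ into (\ref{mean}) gives (\ref{meanL}).

\section{Rainbow-ladder equations without a power-law ansatz}

\subsection*{The kernel}

Put $b=(1+\alpha)/2$, the ghost exponent predicted by the sum rule, so that $0<b<3/2$. The kernel (\ref{kernel}) is symmetric and satisfies
\begin{align}
c\,\max(p,q)^{\alpha-2}&\leq S(p,q)\leq C\max(p,q)^{\alpha-2},\label{S1}\\
|S(p,q)-S(0,q)|&\leq C\,p^2q^{\alpha-4}\qquad(p\leq q/2).\label{S2}
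\end{align}
For (\ref{S1}), use that $l^\alpha\omega(l)$ is bounded above and below, and that $q\sin\theta\leq l\leq2q$ for $p\leq q$, with $\theta$ the angle between the momenta. The remaining integral $\int\sin^{1+\alpha}\theta\,d\theta$ converges. For (\ref{S2}), expand the integrand in $p$. The linear term is odd in $\cos\theta$ and drops out, and (\ref{omega}) bounds the remainder.

Let $S_0$ be the kernel for $\omega=\omega_0l^{-\alpha}$. Then $S/S_0\to1$ uniformly as $\max(p,q)\to0$. The standard one-loop integral of the infrared analysis \cite{SchLedRei06,Epp+07} reads, for $2b<\mathrm{Re}\,x<3$,
\be
\label{mellin}
\int_0^\infty S_0(p,q)\,q^{-x}d\mu(q)=j(x)\,p^{2b-x},\qquad
j(x)=c_0\,\frac{\Gamma(\frac32-\frac x2)\,\Gamma(\frac x2-b)}{\Gamma(1+\frac x2)\,\Gamma(\frac52+b-\frac x2)},
\ee
where
\be
c_0=\frac{g^2N}{2\omega_0\,(4\pi)^{3/2}}\,\frac{\Gamma(1+b)}{\Gamma(\frac32-b)}>0 .
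\ee
The same formula holds for $2b-2<\mathrm{Re}\,x<2b$ if $S_0(p,q)$ is replaced by $S_0(p,q)-S_0(0,q)$. To see this, first subtract $S_0(0,q)$ only for $q>p$. By (\ref{S2}) the subtracted integral is analytic for $2b-2<\mathrm{Re}\,x<3$. The term that was removed is elementary, and it continues to $-\int_0^pS_0(0,q)q^{-x}d\mu(q)$.

From (\ref{mellin}) we read off
\be
\label{jfacts}
j(b)<0,\qquad j(\tfrac32+b+i\xi)=c_0\left|\frac{\Gamma(\frac34-\frac b2+\frac{i\xi}2)}{\Gamma(\frac74+\frac b2+\frac{i\xi}2)}\right|^2>0,\qquad Q(b)=\frac{j(\frac32+b)}{-j(b)}
\ee
for real $\xi$. With $\kappa=b/2$ and $\Psi=\Gamma'/\Gamma$,
\begin{align}
\frac{d\ln Q}{d\kappa}=\frac1\kappa&+\big[\Psi(1-\kappa)+\Psi(\tfrac32-\kappa)-2\Psi(\tfrac34-\kappa)\big]\nonumber\\
&+\big[\Psi(1+\kappa)+\Psi(\tfrac52+\kappa)-2\Psi(\tfrac74+\kappa)\big].
\end{align}
Since $\Psi$ increases, the first bracket is positive, and the second exceeds $\Psi(1+\kappa)-\Psi(2+\kappa)=-1/(1+\kappa)$. Hence $Q$ is strictly increasing. Its limits at $b=0$ and $b=3/2$ are $0$ and $\infty$.

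\subsection*{A stability inequality}

Under either hypothesis of Result C~i) we have, for all $\varphi\geq0$,
\be
\label{stab}
\iint\varphi(p)\,d(p)\,S(p,q)\,d(q)\,\varphi(q)\,d\mu(p)\,d\mu(q)\;\leq\;\int\varphi^2d\mu .
\ee
Bounds of this kind are familiar from the quadratic vector equation of random matrix theory \cite{AEK}.

Suppose first that a positive $f$ exists. Put $y(p)=d(p)f(p)$ and use
\be
2\varphi(p)\varphi(q)\leq\varphi(p)^2\,\frac{y(q)}{y(p)}+\varphi(q)^2\,\frac{y(p)}{y(q)} .
\ee
The left-hand side of (\ref{stab}) is then at most $\int\varphi^2\,S(d^2f)/f\,d\mu=\int\varphi^2(1-1/f)\,d\mu$.

Suppose next that $d=\sum_nd_n$ is the rainbow sum, with $d_0=1$ and $d_{n+1}=\sum_{i=0}^nd_i\,Sd_{n-i}\geq0$. For $0<z<1$ the series $d_z=\sum_nz^nd_n$ solves $1/d_z=1-zSd_z$ and may be differentiated term by term. The function $f_z=(d_z+2z\partial_zd_z)/d_z^2$ is then finite and positive, and it solves $f_z=1+zS(d_z^2f_z)$. This is Swift's relation \cite{Swi88}. Hence (\ref{stab}) holds for $zS$ and $d_z$, and monotone convergence extends it to $z=1$.

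\subsection*{The horizon condition}

We pass to the variables $p=\Lambda e^{-s}$ and $q=\Lambda e^{-s'}$, and put $u(s)=p^bd(p)$. Define
\be
H_1(s,s')=\frac{(pq)^{3/2-b}}{2\pi^2}\,S(p,q),\qquad
H_2(s,s')=\frac{p^{-b}q^{3-b}}{2\pi^2}\,\big[S(0,q)-S(p,q)\big].
\ee
By (\ref{S1}) and (\ref{S2}), both kernels are bounded in modulus by $Ce^{-\lambda|s-s'|}$ with $\lambda=\min(b,\frac32-b)>0$. Moreover $H_1\geq c$ for $|s-s'|\leq1$.

For $s,s'\to\infty$ at fixed $s-s'$, they tend to the kernels $H_1^0(s-s')$ and $H_2^0(s-s')$ built from $S_0$. By (\ref{mellin}) the integral of $H_2^0$ is $-j(b)$, and the Fourier transform of $H_1^0$ is $j(\frac32+b+i\xi)$. By (\ref{jfacts}), $H_1^0$ therefore defines a non-negative quadratic form.

In (\ref{stab}) we choose $\varphi=p^{-3/2}$ for $s$ in an interval $I$, and $\varphi=0$ otherwise. This gives
\be
\label{stabI}
\int_I\int_Iu(s)\,H_1(s,s')\,u(s')\,ds\,ds'\leq|I| .
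\ee
Intervals of unit length yield the a priori bound
\be
\label{local}
\int_s^{s+1}u(s')\,ds'\leq C\qquad\text{for all }s\geq0 .
\ee
It follows that $\epsilon_0=1-\int S(0,q)\,d(q)\,d\mu(q)$ is finite. The ghost equation takes the form
\be
\label{sub}
\frac1{d(p)}=\epsilon_0+p^b\int_0^\infty H_2(s,s')\,u(s')\,ds'=\epsilon_0+O(p^b).
\ee
Thus $d^{-1}(0)=\epsilon_0$ exists.

Assume now that $\epsilon_0=0$, so that $1/u=H_2u$. Take $I=[T,2T]$ with $T\to\infty$, and let $\bar u$ be the mean of $u$ over $I$. It is bounded by (\ref{local}). We average the equation $1/u=H_2u$ over $I$. By (\ref{local}) and the exponential bound on $H_2$, pairs $(s,s')$ with only one member in $I$ contribute $O(1/T)$. By dominated convergence, $\int_0^\infty H_2(s,s')\,ds\to-j(b)$ for $s'\to\infty$. Together with Jensen's inequality this gives
\be
\frac1{\bar u}\;\leq\;\frac1T\int_I\frac{ds}{u(s)}=-j(b)\,\bar u+o(1),
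\ee
and hence
\be
\label{lower}
-j(b)\,\bar u^2\geq1-o(1).
\ee

Stability bounds $\bar u$ from above. On $I\times I$ we have $H_1=(1+o(1))H_1^0$ uniformly. Let $(\cdot\,,\cdot)$ denote the form with kernel $H_1^0$ on $I$. From $(u-\bar u,u-\bar u)\geq0$ we obtain
\be
(u,u)\;\geq\;2\bar u\,(u,1)-\bar u^2\,(1,1)=j(\tfrac32+b)\,\bar u^2\,T+O(1),
\ee
where (\ref{local}) again controls the boundary terms. With (\ref{stabI}) this gives
\be
\label{upper}
j(\tfrac32+b)\,\bar u^2\leq1+o(1).
\ee
The bounds (\ref{lower}) and (\ref{upper}) are compatible only if $Q(b)\leq1$, that is $\alpha\leq\alpha_*$. This proves Result C~i). For Gribov's formula one has $Q(1)=128/25$, far above the threshold. The value $b_*$ is an analogue of the Joseph-Lundgren exponent \cite{JosLun73}, at which the singular solution of a semilinear elliptic equation loses its stability.

\subsection*{The Coulomb potential}

Let the ladder sum $f$ converge, and put $v=d^2f$. Since $f=1+Sv$ is finite, the lower bound in (\ref{S1}) shows that $\int v\,d\mu<\infty$. The upper bound then gives $f(p)\leq Cp^{\alpha-2}$.

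If $\alpha>\alpha_*$, then $\epsilon_0>0$ by Result C~i), and $d$ is bounded near $p=0$. By (\ref{S1}), an estimate $f\leq Cp^{-x}$ with $0<x<3$ then implies $f=1+Sv\leq C(1+p^{b-x})$. Starting from $x=2-\alpha<3$, finitely many steps show that $f$ is bounded. Since also $d,f\geq1$, we obtain $V(p)\asymp p^{-2}$.

For general $\alpha$ we use the ground state representation of $S$ and a series resistance estimate, both standard for reversible random walks. Define
\be
f_0=0,\qquad f_{n+1}(p)=\theta\Big(p-\frac{\Lambda}{n+1}\Big)\,\big[1+S(d^2f_n)(p)\big].
\ee
This sequence increases to the smallest non-negative solution of $f=1+S(d^2f)$, which is the ladder sum. The ratios $\chi_n=f_n/f$ lie in $[0,1]$, vanish near $p=0$, and tend to $1$ pointwise. Consider
\begin{align}
{\cal E}_n&=\frac12\iint v(p)\,S(p,q)\,v(q)\,\big[\chi_n(p)-\chi_n(q)\big]^2d\mu(p)\,d\mu(q)\nonumber\\
&=\int v\chi_n^2\,(Sv)\,d\mu-\int v\chi_n\,S(v\chi_n)\,d\mu .
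\end{align}
Both terms are finite, because $f$ is bounded on the support of $\chi_n$. We have $Sv=f-1$, and $f_n\leq f_{n+1}$ implies $S(v\chi_n)\geq f\chi_n-1$. Therefore
\be
\label{energy}
{\cal E}_n\leq\int v\,\chi_n(1-\chi_n)\,d\mu\;\longrightarrow\;0\qquad(n\to\infty)
\ee
by dominated convergence.

Let $k_i=2^{-i}\Lambda$, and suppose that $V(p)\geq cp^{-\delta}$ for $p\leq k_{i_0}$. For $i\geq i_0$ the shell $k_{i+1}<p\leq k_i$ has weight $\int v\,d\mu\geq ck_i^{5-\delta}$. Let $\chi_{n,i}$ be the mean of $\chi_n$ over this shell with the weight $v\,d\mu$. We keep only neighbouring shells in ${\cal E}_n$ and use (\ref{S1}) and Jensen's inequality:
\be
{\cal E}_n\geq c\sum_{i\geq i_0}k_i^{\,8+\alpha-2\delta}\,(\chi_{n,i}-\chi_{n,i+1})^2 .
\ee
At fixed $n$ we have $\chi_{n,i}=0$ for large $i$, so the differences sum to $\chi_{n,i_0}$. The Cauchy-Schwarz inequality then gives
\be
\chi_{n,i_0}^2\leq C\,{\cal E}_n\sum_{i\geq i_0}k_i^{\,2\delta-8-\alpha}.
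\ee
If $\delta>4+\alpha/2$, the sum converges and the right-hand side tends to zero by (\ref{energy}). The left-hand side tends to one, which is a contradiction. Hence $\delta\leq4+\alpha/2=7/2+b$.

We have found $\delta\leq2$ for $\alpha>\alpha_*$ and $\delta\leq7/2+b_*<4$ for $\alpha\leq\alpha_*$. This completes the proof of Result C.

\begin{thebibliography}{99}

\bibitem{Rei08} H.~Reinhardt, Phys.\ Rev.\ Lett.\ \textbf{101}, 061602 (2008); \texttt{[arXiv:0803.0504]}.

\bibitem{FeuRei04} C.~Feuchter and H.~Reinhardt, Phys.\ Rev.\ \textbf{D70}, 105021 (2004); \texttt{[hep-th/0408236]}.

\bibitem{SchLedRei06} W.~Schleifenbaum, M.~Leder and H.~Reinhardt, Phys.\ Rev.\ \textbf{D73}, 125019 (2006); \texttt{[hep-th/0605115]}.

\bibitem{EppReiSch07} D.~Epple, H.~Reinhardt and W.~Schleifenbaum, Phys.\ Rev.\ \textbf{D75}, 045011 (2007); \texttt{[hep-th/0612241]}.

\bibitem{source} H.~Reinhardt et al., \emph{Hamiltonian approach to Yang-Mills theory in Coulomb gauge}; \texttt{[arXiv:0911.0613]}.

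\bibitem{Epp+07} D.~Epple, H.~Reinhardt, W.~Schleifenbaum and A.~P.~Szczepaniak, Phys.\ Rev.\ \textbf{D77}, 085007 (2008); \texttt{[arXiv:0712.3694]}.

\bibitem{Led+11} M.~Leder, H.~Reinhardt, A.~Weber and J.~M.~Pawlowski, \emph{Color Coulomb potential in Yang-Mills theory from Hamiltonian flows}; \texttt{[arXiv:1105.0800]}.

\bibitem{LanMoy04} K.~Langfeld and L.~Moyaerts, Phys.\ Rev.\ \textbf{D70}, 074507 (2004).

\bibitem{BurQuaRei12} G.~Burgio, M.~Quandt and H.~Reinhardt, \emph{Ghost propagator and the Coulomb form factor from the lattice}; \texttt{[arXiv:1205.5674]}.

\bibitem{Bur+16} G.~Burgio, M.~Quandt, H.~Reinhardt and H.~Vogt, \emph{Gribov horizon and Gribov copies effect in lattice Coulomb gauge}; \texttt{[arXiv:1608.05795]}.

\bibitem{Zwa03} D.~Zwanziger, Phys.\ Rev.\ Lett.\ \textbf{90}, 102001 (2003).

\bibitem{GOZ05} J.~Greensite, \v{S}.~Olejn\'{\i}k and D.~Zwanziger, JHEP \textbf{05}, 070 (2005).

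\bibitem{CucMen08} A.~Cucchieri and T.~Mendes, Phys.\ Rev.\ \textbf{D78}, 094503 (2008).

\bibitem{CooZwa15} P.~Cooper and D.~Zwanziger, \emph{Origin of confining force}; \texttt{[arXiv:1512.05725]}.

\bibitem{Ted26} D.~G.~Tedesco, \emph{Birman-Schwinger formulation of the Faddeev-Popov zero-mode problem}; \texttt{[arXiv:2607.14425]}.

\bibitem{CooZwa18} P.~Cooper and D.~Zwanziger, \emph{Schwinger-Dyson equations in Coulomb gauge consistent with numerical simulation}; \texttt{[arXiv:1803.06597]}.

\bibitem{ReiFeu05} H.~Reinhardt and C.~Feuchter, Phys.\ Rev.\ \textbf{D71}, 105002 (2005); \texttt{[hep-th/0408237]}.

\bibitem{Harris} A.~B.~Harris, J.\ Phys.\ \textbf{C7}, 1671 (1974).\\
J.~T.~Chayes, L.~Chayes, D.~S.~Fisher and T.~Spencer, Phys.\ Rev.\ Lett.\ \textbf{57}, 2999 (1986).

\bibitem{Bor73} C.~Borell, Math.\ Ann.\ \textbf{205}, 323 (1973).

\bibitem{Pre73} A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) \textbf{34}, 335 (1973).

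\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{261} (2019).

\bibitem{Swi88} A.~R.~Swift, Phys.\ Rev.\ \textbf{D38}, 668 (1988).

\bibitem{JosLun73} D.~D.~Joseph and T.~S.~Lundgren, Arch.\ Rational Mech.\ Anal.\ \textbf{49}, 241 (1973).

\end{thebibliography}
\end{document}
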